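\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}

\title{Linear Convergence of Hypervolume-Based Multiobjective Evolution Strategies by Synchronization of the Step-sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $(\mu+1)$ evolution strategies that minimize $m$ objectives on $\R^n$ as the steady-state MO-CMA-ES does: every individual adapts its own step-size with a success rule, and selection deletes the point that contributes least to the hypervolume. Algorithms of this type are observed to converge linearly. To our knowledge this has not been proved for a population with individual step-sizes.

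We prove it for every population size and every target success rate below $1/2$, with a fixed reference point and any covariance adaptation that keeps the eigenvalues in a compact subset of $(0,\infty)$. If an arbitrarily small fraction of the offspring is drawn from a fixed distribution, then for generic smooth objectives, in any number and without convexity, the population converges almost surely and linearly to a strict local maximizer of the hypervolume. On the double sphere the limit is the optimal $\mu$-distribution. Without such offspring, linear convergence holds from all nearly optimal populations. For two strongly convex objectives and almost every reference point, it holds on almost every run in which the contributions stay bounded away from zero.

The main step is to show that the step-sizes, although adapted separately, are forced to have the same success rate. Saddle points are then excluded with a deterministic control model.
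\end{abstract}

\section{Introduction}\label{sec:intro}

Evolutionary algorithms are a standard tool for minimizing several conflicting objectives $f=(f_1,\dots,f_m):\R^n\to\R^m$ without derivatives. They approximate the Pareto set by a population $X=(x_1,\dots,x_\mu)$. Its quality is commonly measured by the \emph{hypervolume} \cite{ZT98} with respect to a reference point $r\in\R^m$,
\begin{equation}\label{eq:H}
H(X)=\Leb\Big(\bigcup_{i=1}^{\mu}\{y\in\R^m: f(x_i)\le y\le r\}\Big),
\end{equation}
whose maximizers are called \emph{optimal $\mu$-distributions} \cite{ABBZ12}. The SMS-EMOA \cite{BNE07} and the steady-state MO-CMA-ES \cite{IHR07,ISH07,VHI10} add one offspring per iteration and delete the point whose removal costs the least hypervolume. In the MO-CMA-ES, each individual also carries a step-size, which grows after a successful mutation and shrinks after an unsuccessful one.

With one objective, this kind of adaptation is known to give linear convergence, that is, a geometric decrease of the distance to the optimum. This was proved for the $(1+1)$ strategy on positively homogeneous functions in \cite{AH13}, and on a class containing the smooth strongly convex functions in \cite{AAGM22}, where a covariance adaptation with bounded condition number is allowed. Local linear convergence of strategies with recombination is shown in \cite{Gis26}, and escape from saddle points is studied in \cite{Gla22}.

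With several objectives, the question of how step-size control affects convergence was raised in \cite{Rud98,LRS01}, and much less is known. Greedy hypervolume selection can reach an optimal distribution on linear fronts \cite{BNPRW09}. The work closest to ours is \cite{BLR11}, where rates are obtained for special configurations of the SMS-EMOA on bi-objective problems, by identifying them with single-objective algorithms whose rates are known. For populations whose members adapt their own step-sizes, linear convergence to an optimal $\mu$-distribution is documented numerically \cite{THAB19}, but we know of no proof, even for two quadratic objectives.

\paragraph{Toy Example} Take the double sphere $f(x)=(\|x\|^2,\|x-e\|^2)$, with $e$ a unit vector. Near the optimum an offspring competes only with its parent, so the algorithm is a block coordinate ascent on $H$ with one step-size per block. The function seen by an individual changes whenever one of its neighbors moves. Hence an individual can spend a long time at its current best position, with a vanishing step-size, and later be the only one able to make progress. The Lyapunov functions of \cite{AH13,AAGM22} compare one step-size with the distance to one fixed optimum. They do not exclude that the individuals wait for each other during longer and longer periods, in which case convergence would be sublinear.

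\paragraph{Summary of main contributions} We show that such waiting does not happen. A move of an individual with a large step-size displaces the partial gradient of each neighbor by an amount that a neighbor with a small step-size cannot correct. That neighbor then succeeds half of the time, which is asymptotically the largest possible rate. We deduce that all individuals have the same success rate (Proposition~\ref{pr:sync}), and that all step-sizes are of the order of $\|\nabla H\|$ during a positive fraction of the time (Proposition~\ref{pr:balanced}). This gives a general criterion for linear convergence to a strict local maximizer of $H$ (Theorem~\ref{th:core}).

We apply the criterion to an algorithm that draws its offspring from a fixed distribution with probability $\eps\ge0$. For every $\eps>0$, we obtain global linear convergence for generic smooth objectives and all $n$, $m$ and $\mu$ (Theorem~\ref{th:generic}), and for two strongly convex objectives and almost every $r$ (Theorem~\ref{th:convex}). In the toy example the limit is the optimal $\mu$-distribution (Theorem~\ref{th:toy}). For $\eps=0$, the value used in the MO-CMA-ES, we obtain linear convergence from nearly optimal populations on the same problems. For two strongly convex objectives we obtain it as soon as the population is better than every population of $\mu-1$ points.

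The results have the following limits. For $\eps=0$ we do not exclude that, from a poor initial population, the smallest contribution approaches zero. The reference point is fixed, the covariance matrices are bounded as in \cite{AAGM22}, and the upper bound on the rate is not explicit.

\medskip
Section~\ref{sec:background} defines the algorithm. Section~\ref{sec:first} introduces the nondegeneracy conditions and the control model. The main results are in Section~\ref{sec:main} and their applications in Section~\ref{sec:appli}. The longer proofs are collected in the appendix.

\paragraph{Notations} Inequalities between vectors are componentwise, and $\|\cdot\|$ is the Euclidean or the operator norm. We write $a^+=\max(a,0)$. The population $X^{i\to y}$ is $X$ with $x_i$ replaced by $y$. Where they exist, $g_i$ is the gradient of $H$ with respect to $x_i$, $Q$ is the Hessian of $H$, and $Q_{ij}=\partial g_i/\partial x_j$ are its $n\times n$ blocks. For a real sequence, $\M[\xi_t]=\limsup_{T\to\infty}\frac1T\sum_{t<T}\xi_t$, and $\M\{\cdots\}$ denotes the upper density of a set of integers.

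\section{Background on Hypervolume-Based Evolution Strategies}\label{sec:background}

Let $n\ge1$, $m\ge2$ and $\mu\ge1$, and put $D=\{x:f(x)<r\}$. The \emph{contribution} $\Delta_i(X)$ is the hypervolume lost when $x_i$ is deleted from $X$. It is positive if and only if $x_i\in D$ and no $j\ne i$ satisfies $f(x_j)\le f(x_i)$. Let
\[
\Gamma(X,y)=\max_{1\le j\le\mu}H(X^{j\to y})-H(X).
\]
We call $X$ \emph{swap-optimal} if $\Gamma(X,y)\le0$ for all $y$. Optimal $\mu$-distributions are swap-optimal, and we denote their hypervolume by $H^*_\mu$.

At time $t$ the algorithm holds a population $X_t=(x^1_t,\dots,x^\mu_t)$, step-sizes $\sigma^i_t>0$ and $n\times n$ matrices $A^i_t$. They are measurable with respect to the history $\F_t$. An iteration uses fresh independent random variables and has three steps.
\begin{enumerate}
\item \emph{Sampling.} With probability $1-\eps$, a parent $I_t=i$ is drawn uniformly from $\{1,\dots,\mu\}$, and the offspring is $Y_t=x^i_t+\sigma^i_tA^i_tU_t$ with $U_t$ a standard Gaussian vector. With probability $\eps$, we set $I_t=0$ and draw $Y_t$ from a fixed law $\nu$.
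\item \emph{Selection.} Among the $\mu+1$ points, one with the least contribution is deleted, with any rule for ties. A surviving offspring takes the index of the deleted point.
\item \emph{Adaptation.} If $I_t=i\ge1$, parent and offspring both receive the step-size $\sigma^i_te^{\kappa(s_t-p)}$, where $s_t\in\{0,1\}$. We require $s_t=1$ if the parent is the only least contributor, and $s_t=0$ if the offspring is the only least contributor. In the remaining cases $s_t$ is arbitrary. If $I_t=0$, a surviving offspring takes the step-size of the point it replaces. All other step-sizes are unchanged.
\end{enumerate}
Each individual is thus the parent with probability $\beta=(1-\eps)/\mu$, and
\begin{equation}\label{eq:gain}
H(X_{t+1})-H(X_t)=\Gamma(X_t,Y_t)^+ .
\end{equation}
The following assumptions are in force throughout.
\begin{itemize}
\item[A1.] $f$ is continuous, and $D$ is non-empty and bounded.
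\item[A2.] $0<p<1/2$, $\kappa>0$, $0\le\eps<1$, and $\nu$ has a bounded density that is positive on $D$.
\item[A3.] For a constant $\Lambda\ge1$, the singular values of all $A^i_t$ lie in $[1/\Lambda,\Lambda]$.
\item[A4.] Each $x^i_0$ has a density, and the $\sigma^i_0$ are positive constants.
\end{itemize}
By A1, the functions $H$ and $\Gamma$ are continuous and bounded, and $H$ attains its maximum.

\begin{remark}[Relation with the MO-CMA-ES]
A dominated point has contribution zero, so non-dominated sorting is one way of breaking ties in Step~2. Step~3 covers both usual notions of success: ranking better than the parent \cite{IHR07,ISH07} and surviving \cite{VHI10}. It also covers the smoothed update of these papers,
\[
\bar p'=(1-c_p)\bar p+c_ps,\qquad \sigma'=\sigma e^{\kappa(\bar p'-p)},\qquad \bar p\in[0,1],\quad c_p\in(0,1].
\]
Indeed $\tilde\sigma=\sigma\exp(\kappa\bar p(1-c_p)/c_p)$ satisfies $\tilde\sigma'=\tilde\sigma e^{\kappa(s-p)}$, and the bounded factor $\sigma/\tilde\sigma$ can be moved into $A^i_t$.
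\end{remark}

\begin{definition}[Linear convergence]\label{def:lin}
A run \emph{converges linearly} with rate $c>0$ if $X_t$ tends to a population $X_\infty$ at which $\nabla H=0$ and $Q$ is negative definite, and if each of the sequences $\xi_t=\|X_t-X_\infty\|$ and $\xi_t=\sigma^i_t$, $1\le i\le\mu$, satisfies
\[
-\frac{\kappa p}{\mu}\le\liminf_{t\to\infty}\frac1t\ln\xi_t\le\limsup_{t\to\infty}\frac1t\ln\xi_t\le-c .
\]
\end{definition}

We will often use the law of large numbers for martingales: if $\xi_t$ is $\F_{t+1}$-measurable and $\sup_t\E\xi_t^2<\infty$, then
\begin{equation}\label{eq:lln}
\frac1T\sum_{t<T}\big(\xi_t-\E[\xi_t\mid\F_t]\big)\to0\quad\text{almost surely.}
\end{equation}

\section{Admissible Populations: Definitions and First Results}\label{sec:first}

\subsection{Admissibility and the Coupling Graph}

\begin{definition}[Admissible population]\label{def:adm}
A population $X$ is \emph{admissible} if the following holds.
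\begin{itemize}
\item[(a)] All contributions are positive, $H$ is $C^2$ near $X$, and for each $j$ the set $\{y:H(X^{j\to y})=H(X)\}$ is Lebesgue negligible.
\item[(b)] If $g_i(X)=0$, then $Q_{ii}(X)$ is negative definite. If $\nabla H(X)=0$, then $Q(X)$ is invertible.
\item[(c)] For $i\ne j$, either $Q_{ij}(X)\ne0$ or $Q_{ij}$ vanishes near $X$. The \emph{coupling graph} $G(X)$ on $\{1,\dots,\mu\}$, whose edges are the pairs of the first kind, is connected.
\end{itemize}
\end{definition}

\begin{example}[Two objectives]\label{ex:two}
Let $m=2$, let $X$ have positive contributions, and let $f$ be $C^2$ near its points. Number the points by increasing $f_1$, hence by decreasing $f_2$, and set $f_2(x_0)=r_2$ and $f_1(x_{\mu+1})=r_1$. The numbers $a_i=f_2(x_{i-1})-f_2(x_i)$ and $b_i=f_1(x_{i+1})-f_1(x_i)$ are positive, and $H=\sum_ib_i(r_2-f_2(x_i))$. Differentiating gives the known formulas \cite{SSWDE20}
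\begin{equation}\label{eq:two}
\begin{aligned}
g_i&=-a_i\nabla f_1(x_i)-b_i\nabla f_2(x_i),\\
Q_{ii}&=\big(-a_i\nabla^2f_1-b_i\nabla^2f_2+\nabla f_1\nabla f_2^T+\nabla f_2\nabla f_1^T\big)(x_i),\\
Q_{i,i-1}&=Q_{i-1,i}^T=-\nabla f_1(x_i)\nabla f_2(x_{i-1})^T,
\end{aligned}
\end{equation}
and all other blocks vanish. For $i\ge2$, the point $x_i$ does not minimize $f_1$ and $x_{i-1}$ does not minimize $f_2$. If both objectives are convex, then $Q_{i,i-1}\ne0$, so (c) holds and $G(X)$ is a path.
\end{example}

From now on $\K$ is a compact set of admissible populations. The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on the problem, on $\K$ and on the parameters in A2 and A3.

\begin{lemma}\label{lm:unif}
There exist $\varrho,\gamma,L>0$ such that for all $X\in\K$, all $i$ and all $\|h\|\le\varrho$, with $X'=X^{i\to x_i+h}$:
\begin{itemize}
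\item[$\mathrm{(i)}$] $H(X^{j\to x_i+h})<H(X)$ for all $j\ne i$.
\item[$\mathrm{(ii)}$] $H$ is $C^2$ near $X'$, $\|Q(X')\|\le L$ and $\|g_i(X)\|\le L\varrho$.
\item[$\mathrm{(iii)}$] If $\|g_i(X)\|\le\gamma$, then all eigenvalues of $Q_{ii}(X')$ are at most $-\gamma$.
\item[$\mathrm{(iv)}$] If $j$ is a neighbor of $i$ in $G(X)$, there are unit vectors $v,w$, independent of $h$, with $v^TQ_{ji}(X')w\ge\gamma$. If $j\ne i$ is not a neighbor of $i$, then $g_j(X')=g_j(X)$.
\end{itemize}
Moreover, two populations of $\K$ at distance at most $\varrho$ have the same coupling graph.
\end{lemma}

\subsection{Effect of One Mutation}

We say that a mutation $h$ of individual $i$ \emph{succeeds} if $\|h\|\le\varrho$ and $H(X^{i\to x_i+h})>H(X)$. Let $U$ be a standard Gaussian vector with first coordinate $[U]_1$, and put
\[
\psi(z)=\Pr\big([U]_1>L\Lambda^3z\|U\|^2\big),\qquad z>0 .
\]
The function $\psi$ is positive and non-increasing, and it tends to $1/2$ as $z\to0$.

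\begin{proposition}\label{pr:onestep}
Let $X\in\K$, $0<\sigma\le1$ and $h=\sigma AU$ with $A$ as in A3. Let $X'=X^{i\to x_i+h}$, and let $\pi$ be the probability that the mutation $h$ of $i$ succeeds.
\begin{itemize}
\item[$\mathrm{(i)}$] If $\sigma\le z\|g_i(X)\|$, then $\pi\ge\psi(z)$. Moreover $H(X')-H(X)\ge\theta(z)\sigma\|g_i(X)\|$ with probability at least $\theta(z)$, where $\theta(z)>0$ does not depend on $X$, $\sigma$ or $A$.
\item[$\mathrm{(ii)}$] $\pi\le1-\psi(\sigma/\gamma)$ and $\pi\le C(\|g_i(X)\|/\sigma)^n$.
\item[$\mathrm{(iii)}$] If $j$ is a neighbor of $i$ and $\eta>0$, then $\Pr(\|h\|\le\varrho,\ \|g_j(X')\|\le\eta\sigma)\le C\eta$.
\item[$\mathrm{(iv)}$] For all $j$ and $0<\eta\le1/2$, $\Pr(\|h\|\le\varrho,\ \|g_j(X')\|<\eta\|g_j(X)\|)\le C(\sqrt\eta+\sigma)$.
\end{itemize}
\end{proposition}

\subsection{Deterministic Control Model at a Critical Population}

Near an admissible critical population $X^*$, the hypervolume is approximated by the quadratic form $q(z)=\frac12z^TQ(X^*)z$ on $(\R^n)^\mu$. An \emph{ascent path} is a finite sequence $z^0,\dots,z^k$ in which $z^l$ differs from $z^{l-1}$ in a single block and $q(z^l)>q(z^{l-1})$ for every $l$. It describes the algorithm when the parents and the offspring are chosen freely.

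\begin{proposition}\label{pr:path}
If $X^*$ is an admissible critical population and $Q(X^*)$ is not negative definite, then from every $z\ne0$ there is an ascent path that ends in $\{q>0\}$.
\end{proposition}

Selection is discontinuous, but the inequalities that define an ascent path are open conditions on the offspring. A path therefore gives an event of positive probability. This use of a control model is the technique of \cite[Chapter~7]{MT09}, extended to discontinuous selection in \cite{CA19}. The proof of Proposition~\ref{pr:path} also uses the classical argument behind the Ostrowski--Reich theorem on the Gauss--Seidel method \cite{Ost54}.

\section{Main Results}\label{sec:main}

Let $\Omega_\K$ be the event that $X_t\in\K$ for all large $t$ and that $\mathbf 1_{\{I_t=0\}}\|X_{t+1}-X_t\|\to0$. The second requirement is void when $\eps=0$. When $X_t\in\K$ we write $d_t=\|\nabla H(X_t)\|$.

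\subsection{Synchronization of the Step-sizes}

We first show that, eventually, a mutated offspring competes only with its parent. The proof goes through the square summability of the step-sizes, as in the analysis of direct search \cite{GRVZ15}, although no sufficient increase is imposed here.

\begin{proposition}\label{pr:local}
Almost surely on $\Omega_\K$:
\begin{itemize}
\item[$\mathrm{(i)}$] $\max_i\sigma^i_t\to0$, $\|X_{t+1}-X_t\|\to0$, and $G(X_t)$ is eventually constant.
\item[$\mathrm{(ii)}$] For all large $t$ with $I_t\ge1$, either the mutation succeeds, the offspring replaces its parent and $s_t=1$, or it does not succeed, the offspring is deleted and $s_t=0$.
\item[$\mathrm{(iii)}$] $\M\{t:I_t=0,\ X_{t+1}\ne X_t\}=0$.
\end{itemize}
\end{proposition}

Call a time $t$ \emph{$\eta$-exceptional} if $\|g_j(X_{t+1})\|<\eta\|g_j(X_t)\|$ for some $j$, or if some individual $i$ succeeds at time $t$ and $\|g_j(X_{t+1})\|\le\eta\sigma^i_t$ for a neighbor $j$ of $i$. Such times are rare, and so are the times at which a step-size is too large.

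\begin{proposition}\label{pr:rare}
Let $0<\eta\le1/2$ and $R>0$. Almost surely on $\Omega_\K$:
\begin{itemize}
\item[$\mathrm{(i)}$] the $\eta$-exceptional times have upper density at most $C\sqrt\eta$;
\item[$\mathrm{(ii)}$] $\M\{t:\max_i\sigma^i_t>Rd_t\}\le C/R$;
\item[$\mathrm{(iii)}$] $\max_i\sigma^i_t=O(t^2d_t)$.
\end{itemize}
\end{proposition}

To deal with step-sizes that are too small, cut time into \emph{windows} $\{bN,\dots,bN+N-1\}$, $b\ge0$. The \emph{success rate} $\phi^i_b$ is the number of successes of individual $i$ in window $b$, divided by $\beta N$.

\begin{proposition}[Synchronization]\label{pr:sync}
For every $\delta>0$ there are arbitrarily large deterministic $N$ such that, almost surely on $\Omega_\K$,
\[
\M\big[\max_{i,j}|\phi^i_b-\phi^j_b|\big]\le\delta ,
\]
where the mean is taken over the windows $b$.
\end{proposition}

Call a time $t$ \emph{$R$-balanced} if $X_t\in\K$ and $d_t/R\le\sigma^i_t\le Rd_t$ for all $i$.

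\begin{proposition}\label{pr:balanced}
There is a deterministic $R$ such that, almost surely on $\Omega_\K$, the $R$-balanced times have lower density at least $1/2-p$.
\end{proposition}

The reasoning behind the last two propositions is as follows. Let $i$ and $j$ be neighbors with $\sigma^i\gg\sigma^j$. After one success of $i$ we have $\|g_j\|\gg\sigma^j$ for a long time, so $j$ succeeds at least about as often as $i$. Hence $|\ln(\sigma^i/\sigma^j)|$ cannot grow at a positive speed. Being non-negative, it cannot often decrease at a positive speed either, so the two success rates agree. Now suppose that some step-size is much smaller than $d_t$. Along a path of the coupling graph we then find an individual with success rate close to $1/2$. By synchronization all individuals have that rate, and all step-sizes grow. Since they remain bounded, this can occupy a fraction of at most about $2p$ of the time.

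\subsection{Linear Convergence}

\begin{theorem}\label{th:core}
Let $\K$ be a compact set of admissible populations. There is a deterministic $c>0$ such that, almost surely on $\Omega_\K$, the run converges linearly with rate $c$.
\end{theorem}

\begin{proof}
Fix $R$ as in Proposition~\ref{pr:balanced}. By Definition~\ref{def:adm}(b), $\K$ contains finitely many critical populations. The step-sizes tend to zero, so $d_t\to0$ along the balanced times. Hence some critical population $X^*\in\K$ is a limit of $X_t$ along a sequence of balanced times. By monotonicity, $\sup_tH(X_t)=H(X^*)$.

\emph{Saddles are avoided.} Fix a critical $X^*\in\K$ whose Hessian is not negative definite, and let $\mathcal E$ be the event $\{\sup_tH(X_t)>H(X^*)\}$. We claim that $\Pr(\mathcal E\mid\F_t)$ is bounded below by a positive constant whenever $t$ is balanced and $s=\|X_t-X^*\|$ is small enough.

For each unit vector $z$, take a path given by Proposition~\ref{pr:path}. There is $\rho_z>0$ such that all its inequalities, including the final one $q>0$, hold with margin $\rho_z$ when the starting point and each newly chosen block are moved by at most $\rho_z$. Finitely many of the balls $B(z,\rho_z)$ cover the unit sphere. Use the path of a ball that contains $(X_t-X^*)/s$. Consider the event that the next parents are those of this path, and that each offspring, written as $x_i^*+sy$, has $y$ within $\rho_z$ of the prescribed block.

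As $s\to0$, $s^{-2}(H(X^*+sz')-H(X^*))$ tends to $q(z')$ uniformly for bounded $z'$. So on this event, for small $s$, replacing the parent by the offspring increases $H$ at each step. Replacing another individual $j$ would instead decrease $H$ by nearly $\Delta_j(X^*)$. The algorithm therefore follows the path, and $\mathcal E$ occurs. Since $Q(X^*)$ is invertible, $d_t$ is comparable to $s$, and so are all step-sizes along the path. By A3, each step has a conditional probability bounded below. This proves the claim.

By L\'evy's zero--one law, $\Pr(\mathcal E\mid\F_t)\to\mathbf 1_{\mathcal E}$ almost surely. If $X^*$ were a limit along balanced times, then $\mathcal E$ would occur, contradicting $\sup_tH(X_t)=H(X^*)$. So the population $X^*$ of the first paragraph almost surely has a negative definite Hessian.

\emph{Convergence and rate.} All limit points of $X_t$ have hypervolume $H(X^*)$, so $X^*$ is the only limit point in some ball around it. Since $\|X_{t+1}-X_t\|\to0$, it follows that $X_t\to X^*$. For large $t$, the gap $e_t=H(X^*)-H(X_t)$ is comparable to $\|X_t-X^*\|^2$ and to $d_t^2$.

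At a balanced time, some $i$ has $\|g_i(X_t)\|\ge d_t/\sqrt\mu$. Proposition~\ref{pr:onestep}(i) with $z=R\sqrt\mu$ shows that $H$ then increases by at least $cd_t^2$ with conditional probability at least $c$. By \eqref{eq:lln} and Proposition~\ref{pr:balanced}, the times with $e_{t+1}\le(1-c)e_t$ have lower density at least $c$. Since $e_t$ is non-increasing, the upper bound of Definition~\ref{def:lin} holds for $\|X_t-X^*\|$.

For large $t$, $\ln\sigma^i_t$ changes only when $I_t=i$, and then it decreases by at most $\kappa p$. This gives the lower bound for $\sigma^i_t$. The two remaining bounds follow from Proposition~\ref{pr:rare}(iii).
\end{proof}

We now give a condition on the problem under which $\Omega_\K$ occurs.

\begin{definition}[Regular problem]
The problem $(f,r,\mu)$ is \emph{regular} if the swap-optimal populations lie in the interior of a compact set of admissible populations, and no two of them differ in exactly one individual.
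\end{definition}

\begin{theorem}\label{th:regular}
Let the problem be regular.
\begin{itemize}
\item[$\mathrm{(i)}$] If $\eps>0$, then almost surely the run converges linearly, with a deterministic rate, to a swap-optimal population.
\item[$\mathrm{(ii)}$] If $\eps=0$, there is $\delta>0$ such that, almost surely on $\{\sup_tH(X_t)>H^*_\mu-\delta\}$, the run converges linearly, with a deterministic rate, to an optimal $\mu$-distribution.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\K$ be the compact set of the definition. Fix a point $x_\infty\notin\overline D$, and let $\hat X$ be $X$ with every point outside $D$ replaced by $x_\infty$. This changes neither $H$ nor $\Gamma$, and $\hat X$ ranges in a compact set. If $\hat X\in\K$, then $\hat X=X$.

(i) The function $\Theta(X)=\int\Gamma(X,y)^+\nu(dy)$ is continuous. By A2 it vanishes exactly on the swap-optimal populations. By \eqref{eq:gain}, $\eps\sum_t\E\Theta(X_t)\le H^*_\mu$, so
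\begin{equation}\label{eq:theta}
\Theta(X_t)\to0\quad\text{almost surely if }\eps>0 .
\end{equation}
Note that \eqref{eq:theta} does not use regularity. Every limit point of $\hat X_t$ is thus swap-optimal, and $X_t\in\K$ for large $t$. The swap-optimal populations are critical points in $\K$, so there are finitely many. Any two of them differ in at least two individuals, while an iteration changes at most one. Hence $X_t$ converges to one of them, $\Omega_\K$ has probability one, and Theorem~\ref{th:core} applies.

(ii) If $H(X^{(k)})\to H^*_\mu$, then every limit point of $\hat X^{(k)}$ is optimal, so $X^{(k)}\in\K$ for large $k$. Hence $\{H\ge H^*_\mu-\delta\}\subset\K$ for small $\delta$. Decrease $\delta$ until every critical population in this set is optimal, and apply Theorem~\ref{th:core}.
\end{proof}

Regularity can be checked by looking at the swap-optimal populations alone.

\begin{lemma}[Practical conditions for regularity]\label{lm:practical}
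Suppose that no point of $D$ is a local minimizer of all the objectives.
\begin{itemize}
\item[$\mathrm{(i)}$] Every swap-optimal population has positive contributions.
\item[$\mathrm{(ii)}$] Suppose also that for every swap-optimal $X$, the function $H$ is $C^2$ near $X$, the matrices $Q(X)$ and $Q_{ii}(X)$ are invertible, Definition~\ref{def:adm}(c) holds, and each $x_i$ is the only maximizer of $y\mapsto H(X^{i\to y})$. Then the problem is regular.
\end{itemize}
\end{lemma}

\section{Applications}\label{sec:appli}

\paragraph{Methodology} The remaining work is deterministic. For $\eps>0$ it suffices to prove that the problem is regular and to use Theorem~\ref{th:regular}. For $\eps=0$, Theorem~\ref{th:core} gives more when all populations with positive contributions are admissible. Assumptions A1--A4 are understood in each statement.

\subsection{Toy Example}

We treat the double sphere as the case $\alpha=2$ of a family that also contains a linear front.

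\begin{theorem}\label{th:toy}
Let $f(x)=(\|x\|^\alpha,\|x-e\|^\alpha)$ with $\|e\|=1$. Assume that $\alpha>1$, or that $\alpha=1$ and $r\le(1,1)$. For every $\mu$ the problem is regular and has exactly one swap-optimal population, up to the order of its points. In particular, for $\eps>0$ the run almost surely converges linearly to the optimal $\mu$-distribution.
\end{theorem}

\begin{proof}
Let $X$ be swap-optimal. Its contributions are positive by Lemma~\ref{lm:practical}(i). A point outside the segment $[0,e]$ is improved in both objectives by projection on that segment. So $x_i=\tau_ie$ with $0\le\tau_1<\dots<\tau_\mu\le1$. The endpoints do not occur. For $\alpha=1$ they are not in $D$. For $\alpha>1$, the derivative of $H$ in $\tau_1$ at $\tau_1=0$ is $\alpha b_1>0$, and the case $\tau_\mu=1$ is symmetric.

Put $\tau_0=1-r_2^{1/\alpha}$, $\tau_{\mu+1}=r_1^{1/\alpha}$ and $l_i=\tau_i-\tau_{i-1}>0$. By \eqref{eq:two}, the equation $g_i=0$, which is the optimality condition of \cite{ABBZ12}, reads
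\begin{equation}\label{eq:rec}
\int_0^{l_i}\Big(1+\frac{s}{1-\tau_i}\Big)^{\alpha-1}ds=\int_0^{l_{i+1}}\Big(1+\frac{s}{\tau_i}\Big)^{\alpha-1}ds,\qquad1\le i\le\mu .
\end{equation}
We argue by monotonicity, in the manner of uniqueness proofs for optimal scalar quantizers. Equation \eqref{eq:rec} gives $l_{i+1}$ as a smooth function of $(\tau_i,l_i)$, with a non-negative derivative in $\tau_i$ and a positive derivative in $l_i$. By induction, a larger $\tau_1$ gives larger $l_i$ and $\tau_i$ for $1\le i\le\mu+1$. As $\tau_{\mu+1}$ is prescribed, the solution is unique. Hence $X$ is the only optimal $\mu$-distribution, and each $x_i$ is the only maximizer of $y\mapsto H(X^{i\to y})$.

The same induction applies to the linearization of \eqref{eq:rec} with $\dot\tau_0=0$. If $\dot\tau_1>0$ then $\dot\tau_{\mu+1}>0$, and if $\dot\tau_1=0$ then $\dot\tau=0$. So the restriction of $Q(X)$ to displacements parallel to $e$ is invertible. By \eqref{eq:two}, $Q(X)$ does not couple these displacements with those orthogonal to $e$. On the latter it is block diagonal, with blocks $-\alpha(a_i\tau_i^{\alpha-2}+b_i(1-\tau_i)^{\alpha-2})$ times the identity. Thus $Q(X)$ is invertible. It is negative definite because $X$ is a maximizer, and so are the $Q_{ii}(X)$. Example~\ref{ex:two} gives Definition~\ref{def:adm}(c), and Lemma~\ref{lm:practical}(ii) applies.
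\end{proof}

\subsection{Two Strongly Convex Objectives}

\begin{theorem}\label{th:convex}
Let $n\ge2$, and let $f_1,f_2$ be $C^2$ and strongly convex with distinct minimizers. For Lebesgue almost every $r$ such that $D\ne\emptyset$, and for every $\mu$, the problem is regular and every population with positive contributions is admissible. Consequently:
\begin{itemize}
\item[$\mathrm{(i)}$] If $\eps>0$, the run almost surely converges linearly.
\item[$\mathrm{(ii)}$] If $\eps=0$, then almost surely either $\liminf_t\min_i\Delta_i(X_t)=0$ or the run converges linearly. The first case is impossible once $H(X_t)>H^*_{\mu-1}$, where $H^*_0=0$.
\end{itemize}
All points of the limit population are Pareto optimal.
\end{theorem}

For the double sphere, every critical population with positive contributions solves \eqref{eq:rec}. The limit in (ii) is then the optimal $\mu$-distribution.

\subsection{Generic Problems with Any Number of Objectives}

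For $m\ge3$, the hypervolume can fail to be differentiable where two individuals share the value of one objective, and the coupling graph need not be a path. Regularity is nevertheless generic. We give $C^\infty(\R^n,\R^m)$ the Whitney topology, for which it is a Baire space. Assumption A1 holds on the open set of those $f$ for which $D$ is non-empty and $\{f\le r\}$ is compact.

\begin{theorem}\label{th:generic}
Let $n\ge1$, $m\ge2$ and $r\in\R^m$. There is a residual subset of $C^\infty(\R^n,\R^m)$ such that, for every $f$ in it that satisfies A1 and for every $\mu$, the problem $(f,r,\mu)$ is regular. For such $f$ and every $\eps>0$, the run almost surely converges linearly to a strict local maximizer of $H$ whose points are all Pareto optimal.
\end{theorem}

\section{Appendix}

\subsubsection*{Proof of Lemma~\ref{lm:unif}}

For $j\ne i$ we have $H(X^{j\to x_i})=H(X)-\Delta_j(X)$, and the contributions are bounded below on $\K$. So (i) follows from uniform continuity. Point (ii) holds for small $\varrho$ and large $L$, because $H$ is $C^2$ on a neighborhood of $\K$. If (iii) failed with $\gamma=\varrho=1/k$ for all large $k$, we would find in the limit a population of $\K$ with $g_i=0$ and $Q_{ii}$ not negative definite.

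For (iv) and the last claim, decrease $\gamma$ and cover $\K$ by finitely many open sets, on each of which every off-diagonal block of $Q$ either vanishes or has norm at least $2\gamma$. Take $\varrho$ so small that every closed ball of radius $\varrho$ centered in $\K$ lies in one of these sets, and that $Q$ varies by at most $\gamma$ on it. Let $v,w$ be leading singular vectors of $Q_{ji}(X)$. The constant $L$ is chosen last. \qed

\subsubsection*{Proof of Proposition~\ref{pr:onestep}}

Write $g=g_i(X)$. For $\|h\|\le\varrho$, Lemma~\ref{lm:unif}(ii) gives $|H(X')-H(X)-g^Th|\le\frac L2\|h\|^2$.

(i) Let $U'$ be the coordinate of $U$ along $A^Tg$. The event $\{U'>L\Lambda^3z\|U\|^2\}$ has probability $\psi(z)$. On it,
\[
g^Th\ge\sigma\|g\|U'/\Lambda>L\Lambda^2\sigma^2\|U\|^2\ge L\|h\|^2 .
\]
Hence $\|h\|<\|g\|/L\le\varrho$ and $H(X')-H(X)\ge\frac12g^Th\ge\sigma\|g\|U'/(2\Lambda)$. Both claims follow, since the law of $(U',\|U\|)$ is fixed.

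(ii) Suppose that $\|g\|\le\gamma$. By Lemma~\ref{lm:unif}(iii), success requires $g^Th>\frac\gamma2\|h\|^2$. This gives $\pi\le1/2$, and it also gives $\|h\|\le2\|g\|/\gamma$. The density of $h$ is at most $(\Lambda/\sigma)^n$, so both bounds hold. Suppose now that $\|g\|>\gamma$. The second bound is trivial because $\sigma\le1$. The computation in (i), with $-U$ in place of $U$ and $z=\sigma/\gamma$, shows that $H(X')<H(X)$ with probability at least $\psi(\sigma/\gamma)$.

(iii) By Lemma~\ref{lm:unif}(iv), on the ball $\|h\|\le\varrho$ the function $h\mapsto v^Tg_j(X')$ has derivative at least $\gamma$ in the direction $w$. On each line parallel to $w$, the event therefore confines $h$ to an interval of length at most $2\eta\sigma/\gamma$. Conditionally on the line, $h$ is Gaussian with standard deviation $\sigma/\|A^{-1}w\|\ge\sigma/\Lambda$. This proves (iii). The same bound holds for $j=i$ when $\|g\|\le\gamma$, by Lemma~\ref{lm:unif}(iii) with $v=-w$.

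(iv) The event is empty if $g_j(X)=0$, or if $j\ne i$ is not a neighbor of $i$. Otherwise it requires $L\|h\|\ge\|g_j(X)\|/2$, so by Markov's inequality its probability is at most $C\sigma/\|g_j(X)\|$. This suffices if $j=i$ and $\|g\|>\gamma$. In the remaining cases, the previous paragraph also bounds the probability by $C\eta\|g_j(X)\|/\sigma$. The geometric mean of the two bounds is $C\sqrt\eta$. \qed

\subsubsection*{Proof of Proposition~\ref{pr:path}}

Write $Q=Q(X^*)$. We first show that the endpoints of ascent paths from $z$ cover an open set. If $(Qz)_i\ne0$, the moves of block $i$ that increase $q$ form an open set with $0$ in its closure. Let $j$ be a neighbor of $i$ with $(Qz)_j=0$. Choose such a move outside the kernel of $Q_{ji}$, and so small that no non-zero block of $Qz$ vanishes. After it, $(Qz)_j\ne0$.

Initially $Qz\ne0$, and the coupling graph is connected. So we reach in this way a point at which all blocks of $Qz$ are non-zero. From there, suitable small moves $h_1,\dots,h_\mu$ of the blocks $1,\dots,\mu$ form an ascent path. This is an open condition on $(h_1,\dots,h_\mu)$, so the endpoints cover a non-empty open set $O$.

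Let $T$ be the linear map that maximizes $q$ successively over the blocks $1,\dots,\mu$. Its $i$th move, made from a point $z'$, is $h=-Q_{ii}^{-1}(Qz')_i$. It increases $q$ by $-\frac12h^TQ_{ii}h\ge c\|h\|^2$. Suppose that $q(T^ky)\le0$ for all $k$. Then the moves tend to zero, hence $QT^ky\to0$, and hence $T^ky\to0$.

The set $\{y:T^ky\to0\}$ is a linear subspace. It contains no $y$ with $q(y)>0$. Such a $y$ exists, because $Q$ is invertible and not negative definite. So the subspace is proper and misses some $y\in O$. For this $y$ we have $q(T^ky)>0$ for some $k$, and the non-zero moves that lead to $T^ky$ complete the path. \qed

\subsubsection*{Proof of Proposition~\ref{pr:local}}

Let $S_t=\sum_i(\sigma^i_t)^2$. Suppose that $X_t=X\in\K$ and that the parent is $i$, with step-size $\sigma$ and matrix $A$. Let $\bar\pi$ be the conditional probability that $\Gamma(X,Y_t)\ge0$. If $\Gamma(X,Y_t)<0$, the offspring is the only least contributor, and $S_t$ decreases by $(1-e^{-2\kappa p})\sigma^2$. In every case $S_t$ increases by at most $2e^{2\kappa}\sigma^2$. So there is $p_0>0$ such that the expected change of $S_t$ is at most $-p_0\sigma^2$ whenever $\bar\pi\le p_0$.

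We claim that the expected value of $\Gamma(X,Y_t)^+$ is at least $c\sigma^2$ whenever $\bar\pi\ge p_0$. Choose $\sigma_-\le1$ such that $\Pr(\sigma_-\Lambda\|U\|>\varrho)\le p_0/2$.

If $\sigma\le\sigma_-$, then Lemma~\ref{lm:unif}(i) and Definition~\ref{def:adm}(a) give $\pi\ge p_0/2$. By Proposition~\ref{pr:onestep}(ii) we get $\sigma\le C\|g_i(X)\|$, and Proposition~\ref{pr:onestep}(i) proves the claim.

Let $\sigma\ge\sigma_-$. Since the contributions are positive, $\Gamma(X,y)\ge0$ forces $y\in D$. So $\bar\pi\ge p_0$ bounds $\sigma$ from above. By Fatou's lemma, $\bar\pi$ is upper semi-continuous in $(X,\sigma,A)$. Hence the triples with $\sigma\ge\sigma_-$ and $\bar\pi\ge p_0$ form a compact set. The expected value of $\Gamma^+$ is continuous on this set, and it is positive because $\{y:\Gamma(X,y)=0\}$ is negligible. This proves the claim.

Iterations with $I_t=0$ do not change $S_t$. Therefore, for a large constant $C$, the non-negative process $W_t=S_t+C(H^*_\mu-H(X_t))$ satisfies
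\[
\E[W_{t+1}\mid\F_t]\le W_t-\beta p_0S_t\qquad\text{when }X_t\in\K .
\]
Sum this from any fixed time $t_0$ until the first later exit from $\K$. As $W_{t_0}$ is bounded, we get $\sum_tS_t<\infty$ almost surely on $\Omega_\K$. By the conditional Borel--Cantelli lemma, the mutations then tend to zero. With the definition of $\Omega_\K$ and the last claim of Lemma~\ref{lm:unif}, this gives (i). With Lemma~\ref{lm:unif}(i) and Definition~\ref{def:adm}(a), it gives (ii).

For (iii), let $\eps>0$. By the compactness argument above, $\Theta$ is bounded away from zero on $\{X\in\K:\nu(\Gamma(X,\cdot)\ge0)\ge\delta\}$ for each $\delta>0$. So \eqref{eq:theta} gives $\nu(\Gamma(X_t,\cdot)\ge0)\to0$ on $\Omega_\K$, and (iii) follows from \eqref{eq:lln}. \qed

\subsubsection*{Proof of Proposition~\ref{pr:rare}}

We apply \eqref{eq:lln} to variables multiplied by the indicator of $\{X_t\in\K,\ \max_i\sigma^i_t\le1\}$. This indicator is $\F_t$-measurable and is eventually equal to one on $\Omega_\K$. Point (i) then follows from Proposition~\ref{pr:onestep}(iii)--(iv) and Proposition~\ref{pr:local}.

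Let $P\subset\R^n$ be a non-empty finite set that contains all points of all critical populations in $\K$. These populations are nondegenerate, so
\begin{equation}\label{eq:dist}
\dist(x_i,P)\le C\|\nabla H(X)\|\qquad\text{for all }X\in\K\text{ and all }i .
\end{equation}
By A2 and A4, almost surely no initial point and no offspring belongs to $P$. Fix $i$. Given $I_t\in\{0,i\}$ and $\sigma^i_t\le1$, the offspring has a density bounded by $C(\sigma^i_t)^{-n}$. Hence
\begin{equation}\label{eq:near}
\Pr\big(I_t\in\{0,i\},\ \dist(Y_t,P)\le z\sigma^i_t\mid\F_t\big)\le Cz\qquad\text{for all }z>0 .
\end{equation}
Define
\[
\ell_t=\ln\frac{\sigma^i_t}{\dist(x^i_t,P)},\qquad V_t=(\ell_t-\ln R+\kappa)^+,\qquad
\xi_t=\mathbf 1_{\{I_t\in\{0,i\}\}}\Big(\ln\frac{\sigma^i_t}{\dist(Y_t,P)}-\ln R+2\kappa\Big)^+ .
\]
For large $t$, Proposition~\ref{pr:local}(ii) leaves three possibilities. If individual $i$ is replaced, then $V_{t+1}\le\xi_t$. If it is an unsuccessful parent, then $\ell_{t+1}=\ell_t-\kappa p$. Otherwise $\ell_{t+1}=\ell_t$. Since $V_t\ge\kappa$ when $\ell_t\ge\ln R$, in all cases
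\[
V_{t+1}\le V_t-\kappa p\,\mathbf 1_{\{I_t=i,\ \ell_t\ge\ln R\}}+\xi_t .
\]
By \eqref{eq:near}, $\E[\xi_t\mid\F_t]\le C/R$, and the second moments of $\xi_t$ are bounded. We sum over $t$ and use $V_t\ge0$ and \eqref{eq:lln}. This gives $\kappa p\beta\,\M\{\ell_t\ge\ln R\}\le C/R$, and (ii) follows from \eqref{eq:dist}.

Finally, use \eqref{eq:near} with $z=t^{-2}$ and the Borel--Cantelli lemma. For large $t$ we get $\ell_{t+1}\le2\ln t+\kappa$ whenever $i$ is replaced, and $\ell_t$ does not increase at the other times. So $\ell_t\le2\ln t+O(1)$, and \eqref{eq:dist} gives (iii). \qed

\subsubsection*{Typical windows and steep individuals}

In the next two proofs we work on $\Omega_\K$ and ignore finitely many windows. In particular, $u^i_t=\ln\sigma^i_t$ then changes only when $I_t=i$, by $\kappa(1-p)$ after a success and by $-\kappa p$ otherwise. Let $\pi^i_t$ be the probability that $i$ succeeds at time $t$, given $\F_t$ and $I_t=i$. Let $0<\delta<1/2$.

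A window of length $N$ is \emph{$\delta$-typical} if the following holds for every $i$ and every interval $J$ in the window:
\[
\big|\#\{t\in J:I_t=i\}-\beta|J|\big|\le\delta\beta N,\qquad
\Big|\#\{t\in J:i\text{ succeeds at }t\}-\beta\sum_{t\in J}\pi^i_t\Big|\le\delta\beta N .
\]
These are increments of $2\mu$ martingales whose steps are bounded by one. By Kolmogorov's inequality, a window fails to be typical with conditional probability at most $8\mu/(\delta^2\beta^2N)$. So by \eqref{eq:lln}, applied to the sequence of windows, the atypical ones have upper density at most $\delta$ as soon as $N\ge N_0(\delta):=8\mu/(\delta^3\beta^2)$.

Fix $z_\delta\le1$ with $\psi(z_\delta)\ge1/2-\delta$. Individual $i$ is \emph{$\delta$-steep} at time $t$ if $\sigma^i_t\le z_\delta\|g_i(X_t)\|$. By Proposition~\ref{pr:onestep}(i)--(ii), for large $t$,
\begin{equation}\label{eq:half}
\pi^i_t\le\tfrac12+\delta\ \text{ for all }i,\qquad\pi^i_t\ge\tfrac12-\delta\ \text{ if $i$ is $\delta$-steep.}
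\end{equation}
Put $R(\delta,\eta,T)=(e^{2\kappa}/\eta)^T/z_\delta$. In an interval of $T$ times that contains no $\eta$-exceptional time, the following holds with $R=R(\delta,\eta,T)$.
\begin{itemize}
\item[(S1)] If $\|g_j\|\ge R\sigma^j$ at some time, then $j$ is $\delta$-steep from then until the end of the interval.
\item[(S2)] If $i$ and $j$ are neighbors and $\sigma^i\ge R\sigma^j$ at some time, then $j$ is $\delta$-steep at all times of the interval that follow the first success of $i$ in it.
\end{itemize}
Indeed, in one iteration $\|g_j\|$ is multiplied by at least $\eta$, and a step-size changes by a factor between $e^{-\kappa}$ and $e^\kappa$. Moreover a success of $i$ at time $t$ leaves $\|g_j(X_{t+1})\|>\eta\sigma^i_t$.

\subsubsection*{Proof of Proposition~\ref{pr:sync}}

It suffices to obtain the bound $C\delta$ for $0<\delta<1/2$, with $C$ independent of $\delta$. Fix an integer $N_1\ge N_0(\delta)$. By Proposition~\ref{pr:rare}(i), we can choose $\eta$ such that the windows of length $N_1$ that contain an $\eta$-exceptional time have upper density at most $\delta$. Let $R=R(\delta,\eta,N_1)$. Let $i$ and $j$ be neighbors in the final coupling graph, and put $v_t=u^i_t-u^j_t$. We write $[v]_b$ for the increment of $v$ over window $b$.

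Consider a $\delta$-typical window of length $N_1$ that has no exceptional time and starts with $v\ge\ln R$. Up to and including its first success, if there is one, $i$ has one success. Afterwards $\pi^j_t\ge\pi^i_t-2\delta$, by (S2) and \eqref{eq:half}. So $i$ has at most $1+4\delta\beta N_1$ more successes than $j$ in the window. The numbers of times that $i$ and $j$ are parents differ by at most $2\delta\beta N_1$. Hence $[v]_b\le C\delta N_1$. In an arbitrary window, $|[v]_b|\le\kappa N_1$.

Let $w_t=\max(v_t,\ln R+\kappa N_1)$. Then $[w]_b^+\le[v]_b^+$ always, and $[w]_b=0$ if the window starts with $v<\ln R$. Therefore $\M\big[[w]_b^+\big]\le C\delta N_1$. Since $w$ is bounded below, the sum of the negative parts of its increments exceeds the sum of the positive parts by at most a constant. Thus
\[
\M\big[\,|[w]_b|\,\big]\le C\delta N_1 .
\]

Now use windows of length $N=kN_1$. The triangle inequality gives $\M\big[|[w]_b|\big]\le C\delta N$. We have $0\le w_t-v_t^+\le\ln R+\kappa N_1$, and the same reasoning applies to $(-v_t)^+$ after exchanging $i$ and $j$. Hence
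\[
\M\big[\,|[v]_b|\,\big]\le C\delta N+2(\ln R+\kappa N_1),
\]
and the last term is at most $\delta N$ for all large $k$. In a $\delta$-typical window of length $N$, the increment $[v]_b$ differs from $\kappa\beta N(\phi^i_b-\phi^j_b)$ by at most $C\delta N$. In every window, $0\le\phi^i_b\le1/\beta$. So $\M\big[|\phi^i_b-\phi^j_b|\big]\le C\delta$ for neighbors. Summing over the edges of the connected coupling graph finishes the proof. All choices made above are deterministic. \qed

\subsubsection*{Proof of Proposition~\ref{pr:balanced}}

Let $0<\delta<1/2$. The constants $C$ below do not depend on $\delta$. We make the following deterministic choices, in this order.

By Proposition~\ref{pr:rare}(ii), choose $R_0$ such that the times with $\max_i\sigma^i_t>R_0d_t$ have upper density at most $\delta$. At any other large time, the individual with the largest partial gradient has $\pi^i_t\ge\pi_0:=\psi(R_0\sqrt\mu)$. Put $\delta'=\min(\delta,\pi_0/(8\mu))$. By Proposition~\ref{pr:sync}, choose $N\ge N_0(\delta')$ with $\M[\max_{i,j}|\phi^i_b-\phi^j_b|]\le\delta\delta'$.

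Let $k=\lceil1/\delta\rceil$. By Proposition~\ref{pr:rare}(i), choose $\eta$ such that the indices $b$ for which one of the windows $b,\dots,b+k$ contains an $\eta$-exceptional time have upper density at most $\delta$. Finally, let $R_1=R(\delta,\eta,(k+1)N)$ and $R_2=\sqrt\mu\,R_1^\mu$.

Call a window \emph{good} if
\begin{itemize}
\item it is $\delta'$-typical,
\item its success rates differ by at most $\delta'$,
\item at least half of its times satisfy $\max_i\sigma^i_t\le R_0d_t$, and
\item neither it nor the next $k$ windows contain an $\eta$-exceptional time.
\end{itemize}
The other windows have upper density at most $5\delta$. In a good window $\sum_i\phi^i_b\ge\pi_0/2-\mu\delta'\ge3\mu\delta'$, so every $\phi^i_b$ is at least $2\delta'$. Thus every individual succeeds at least once in a good window.

\emph{Steep windows.} Call a window \emph{steep} if some individual is $\delta$-steep at all its times. In a good steep window, \eqref{eq:half} shows that all success rates are at least $1/2-3\delta$. So in every window
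\[
\frac{[u^1]_b}{\kappa\beta N}\ge\tfrac12\mathbf 1_{\{b\text{ steep}\}}-p-4\delta-C\,\mathbf 1_{\{b\text{ not good}\}} .
\]
Since $u^1_t$ is bounded above, the steep windows have upper density at most $2p+C\delta$.

\emph{Low windows.} Call a window \emph{low} if it contains a time with $\min_i\sigma^i_t<d_t/R_2$. At such a time, let $i_0$ have the largest partial gradient. Let $i_0,i_1,\dots,i_l$, with $l<\mu$, be a path of the coupling graph that ends at an individual with the smallest step-size. Then
\[
\frac{\|g_{i_0}\|}{\sigma^{i_0}}\cdot\frac{\sigma^{i_0}}{\sigma^{i_1}}\cdots\frac{\sigma^{i_{l-1}}}{\sigma^{i_l}}\ge\frac{d_t}{\sqrt\mu\,\sigma^{i_l}}>R_1^\mu ,
\]
so one of the factors exceeds $R_1$. Suppose that the window is also good. If it is the first factor, (S1) applies. Otherwise (S2) applies, and the success it needs occurs within the window. In both cases the next $k$ windows are steep.

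Two windows that are good, low and not steep are therefore more than $k$ apart, and such windows have upper density at most $\delta$. Altogether, the low windows have upper density at most $2p+C\delta$. With $R=\max(R_0,R_2)$, the times that are not $R$-balanced also have upper density at most $2p+C\delta$. For small $\delta$ this is less than $1/2+p$. \qed

\subsubsection*{Proof of Lemma~\ref{lm:practical}}

(i) Let $X$ be swap-optimal with a zero contribution. Then adding a point to $X$ never increases the hypervolume. So every $y\in D$ satisfies $f(y)\ge f(x_l)$ for some $l$. In particular $X$ has points in $D$. Among these, take $x_j$ with $f(x_j)$ minimal for the componentwise order. For $y$ close to $x_j$, the inequality $f(y)\ge f(x_l)$ is possible only if $f(x_l)\le f(x_j)$, and then $f(x_l)=f(x_j)$. So $x_j$ is a local minimizer of all the objectives, a contradiction.

(ii) The set of swap-optimal populations is closed, and it is bounded by (i). It suffices to show that each of its elements $X$ has a neighborhood of admissible populations, and that no two elements differ in exactly one individual. Two elements differing in exactly one individual would have equal hypervolumes, which the uniqueness assumption forbids.

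The blocks $Q_{ii}(X)$ are negative semi-definite and invertible, hence negative definite. So all conditions of Definition~\ref{def:adm} hold near $X$, except possibly the one on level sets. Fix a small ball around $x_i$. By uniqueness of the maximizer and boundedness of $D$, the set $\{y:H(\tilde X^{i\to y})=H(\tilde X)\}$ lies in this ball for all $\tilde X$ close to $X$. On the ball, $y\mapsto H(\tilde X^{i\to y})$ is strictly concave, so this set is negligible. \qed

\subsubsection*{Proof of Theorem~\ref{th:convex}}

Let $X$ have positive contributions, numbered as in Example~\ref{ex:two}, which gives Definition~\ref{def:adm}(c).

\emph{Level sets.} The minimizers of $\omega f_1+(1-\omega)f_2$, $0\le\omega\le1$, form a $C^1$ curve, which is negligible because $n\ge2$. Around any other point there is a ball, and a direction along which both objectives strictly decrease in that ball. Along this direction the contribution of $y$ to $X^{j\to y}$ is non-decreasing, and strictly increasing where it is positive. Within the ball, it takes the value $\Delta_j(X)>0$ at most once on each line. Fubini's theorem gives (a).

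\emph{Diagonal blocks.} If $g_i=0$, then $x_i$ minimizes $a_if_1+b_if_2$ and is Pareto optimal. The two gradients at $x_i$ are then negatively proportional, and they are non-zero because the minimizers are distinct. By \eqref{eq:two}, $Q_{ii}$ is negative definite.

\emph{Nondegeneracy.} Fix $r_2$, and view $\nabla H$ as a $C^1$ function of $(X,r_1)$ on the open set of ordered populations with positive contributions. Its derivative in $r_1$ is $(0,\dots,0,-\nabla f_2(x_\mu))$. We claim that its differential is onto at every zero. Let $v$ be orthogonal to the image, so that $Qv=0$ and $\nabla f_2(x_\mu)^Tv_\mu=0$.

Suppose that $v_l=0$ for all $l>i$ and that $\nabla f_2(x_i)^Tv_i=0$. Then also $\nabla f_1(x_i)^Tv_i=0$. By \eqref{eq:two}, $0=v_i^T(Qv)_i=v_i^TQ_{ii}v_i$, and so $v_i=0$. If $i\ge2$, the equation $(Qv)_i=0$ now gives $\nabla f_2(x_{i-1})^Tv_{i-1}=0$. By downward induction $v=0$, which proves the claim.

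The zeros thus form a one-dimensional $C^1$ manifold. The matrix $Q$ is singular exactly at the critical points of the function $r_1$ on this manifold. By Sard's theorem, for almost every $r_1$ all critical populations are nondegenerate. Then every population with positive contributions is admissible.

\emph{Distinct critical values.} A Pareto optimal point is determined by its value of $f_2$, by strict convexity. Given $r$, an ordered critical population is determined by $f_2(x_\mu)$. Indeed, $x_\mu$ gives $b_\mu$, then $g_\mu=0$ gives $a_\mu$ and hence $x_{\mu-1}$, and so on. A nondegenerate critical population depends locally in a $C^1$ way on $r_1$, and the derivative of its hypervolume is $r_2-f_2(x_\mu)$. These derivatives differ for two distinct populations. So the triples $(X,\tilde X,r_1)$ in which $X\ne\tilde X$ are ordered nondegenerate critical populations of equal hypervolume form a discrete, hence countable, set.

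For each $r_2$ and $\mu$ we have excluded a negligible set of values of $r_1$. The excluded set of points $r$ is a countable union of compact sets, so it is negligible by Fubini's theorem.

\emph{Conclusion.} Let $r$ be outside this set. By Lemma~\ref{lm:practical}(i), the swap-optimal populations form a compact subset of the open set of populations with positive contributions. Two of them that differ in exactly one individual would give distinct ordered critical populations of equal hypervolume. So the problem is regular, and (i) follows from Theorem~\ref{th:regular}. For (ii), apply Theorem~\ref{th:core} to the compact sets $\{X:\min_i\Delta_i(X)\ge1/k\}$, $k\ge1$. Finally, $\Delta_i(X_t)\ge H(X_t)-H^*_{\mu-1}$, and $H(X_t)$ is non-decreasing. \qed

\subsubsection*{Proof of Theorem~\ref{th:generic}}

We use the following consequence of the multijet transversality theorem \cite[Theorem~II.4.13]{GG73}, obtained by splitting a semi-algebraic set into finitely many smooth manifolds. Let $\Sigma$ be a semi-algebraic set of $s$-tuples of $2$-jets, of codimension larger than $sn$. Then for a residual set of $f$, the jets of $f$ at $s$ distinct points never form an element of $\Sigma$.

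\emph{First derivatives.} For a population in $D^\mu$, put $z_i=r-f(x_i)>0$. Then $H(X)=V(z)$, where $V(z)=\Leb(\bigcup_i[0,z_i])$. The right derivative of $V$ in the coordinate $z_{ik}$ is the $(m-1)$-dimensional volume
\begin{equation}\label{eq:face}
a_{ik}=\Leb\Big(\prod_{l\ne k}[0,z_{il}]\ \setminus\bigcup_{j:\,z_{jk}>z_{ik}}\ \prod_{l\ne k}[0,z_{jl}]\Big).
\end{equation}
By inclusion--exclusion, $V$ and $a_{ik}$ are semi-algebraic. If $\Delta_i>0$, all coordinates of $a_i=(a_{ik})_k$ are positive. Since $a_{ik}$ is non-decreasing in $z_{ik}$, the function $V$ is convex in that single coordinate. Moving $z_i$ by $h$ changes $V$ by the sum of the changes due to the separate coordinates of $h$, up to $O(\|h\|^2)$. So the change is at least $a_i^Th-O(\|h\|^2)$. If $x_i$ has a positive contribution and maximizes $y\mapsto H(X^{i\to y})$, it follows that
\begin{equation}\label{eq:foc}
a_i^TDf(x_i)=0 .
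\end{equation}

\emph{Second derivatives.} Suppose that the contributions are positive and that there are no ties, meaning that $z_{ik}\ne z_{jk}$ for all $i\ne j$ and all $k$. Near $z$, the function $V$ is then a polynomial that is affine in each variable. With $B_{ij}=(\partial a_{ik}/\partial z_{jl})_{k,l}$,
\begin{equation}\label{eq:hess}
Q_{ij}=Df(x_i)^TB_{ij}Df(x_j)-\mathbf 1_{\{i=j\}}\sum_ka_{ik}\nabla^2f_k(x_i).
\end{equation}
For $i\ne j$, formula \eqref{eq:face} shows that $B_{ij}$ has a zero diagonal and non-positive entries. We need three further properties of these blocks.

(B1) If $B_{ij}(z)=0$, then $B_{ij}$ vanishes near $z$. Indeed each entry is affine in each variable, hence harmonic, and it has a local maximum at $z$.

(B2) If $B_{ij}\ne0$, then its bilinear form does not vanish on $a_i^\perp\times a_j^\perp$. To see this, take $k\ne l$ such that the entry $(k,l)$ is non-zero, and let $e_1,\dots,e_m$ be the standard basis. By the sign pattern of $B_{ij}$,
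\[
(e_k/a_{ik}-e_l/a_{il})^TB_{ij}\,(e_k/a_{jk}-e_l/a_{jl})>0 .
\]

(B3) The graph of the pairs with $B_{ij}\ne0$ is connected. Let $i$ be such that $J=\{j:z_{j1}>z_{i1}\}$ is non-empty, and let a prime denote the deletion of the first coordinate. For $s\ge0$, the point $sz_i'$ lies in $\bigcup_{j\in J}[0,z_j']$ exactly when $s\le s_0$, for some $s_0\in(0,1)$. Multiplying all $z_j'$, $j\in J$, by a factor slightly above one covers a new open set near $s_0z_i'$, so it strictly decreases $a_{i1}$. By (B1), $B_{ij}(z)\ne0$ for some $j\in J$. Thus every individual is connected to the one with the largest first coordinate.

\emph{Counting codimensions.} The jets with $Df=0$ have codimension $mn>n$. So generically $Df$ never vanishes, and the first assumption of Lemma~\ref{lm:practical} holds.

Consider the $\mu$-tuples of jets that have positive contributions and satisfy \eqref{eq:foc} for all $i$. For fixed values $z$, these are $\mu n$ independent linear conditions on the first derivatives. Each of the following conditions defines a semi-algebraic subset of codimension at least $\mu n+1$.
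\begin{enumerate}
\item There is a tie. This restricts $z$ to a finite union of hyperplanes.
\item There is no tie, and $B_{ij}\ne0$ but $Q_{ij}=0$ for some $i\ne j$. By (B2) and \eqref{eq:hess}, this is a proper algebraic condition on the first derivatives that satisfy \eqref{eq:foc}.
\item There is no tie, and $Q$ or some $Q_{ii}$ is singular. By \eqref{eq:hess}, the second derivatives can add arbitrary symmetric matrices to the diagonal blocks. So this is a proper algebraic condition on them.
\end{enumerate}
Next add a jet at one more point $y$. Require $H(X^{i\to y})=H(X)$, and require \eqref{eq:foc} for $y$ as a member of $X^{i\to y}$. The equality has codimension at least one, because a positive contribution is strictly increasing in each coordinate of $r-f(y)$. The total codimension is at least $(\mu+1)n+1$.

For a residual set of $f$, and for all $\mu$, none of these configurations occurs. Let $f$ be in this set and satisfy A1, and let $X$ be swap-optimal. Its contributions are positive by Lemma~\ref{lm:practical}(i), so its points are distinct and satisfy \eqref{eq:foc}. Hence there is no tie, $H$ is smooth near $X$, and $Q(X)$ and the $Q_{ii}(X)$ are invertible. Definition~\ref{def:adm}(c) follows from (B1), (B3) and the exclusion of condition~2.

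A second maximizer $y$ of $H(X^{i\to\,\cdot})$ would have the contribution $\Delta_i(X)>0$. It would thus differ from all the $x_j$ and satisfy \eqref{eq:foc}, which is excluded. By Lemma~\ref{lm:practical}(ii) the problem is regular, and Theorem~\ref{th:regular}(i) applies. The points of the limit are Pareto optimal, because replacing a point of positive contribution by one that dominates it increases $H$. \qed

\end{document}
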